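\documentclass{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{span}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Obar}{\overline{\mathcal{O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fin}{\mathrm{f}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Semistable Abelian Varieties and Transvections]{A Short Proof of the
Anni--Lemos--Siksek Theorem\\ on Semistable Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a semistable principally polarized abelian variety $A/\Q$ of
dimension $d$, and a prime $\ell \ge \max(5,d+2)$. Anni, Lemos and Siksek
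proved that if the Galois action on $A[\ell]$ is irreducible and some element
acts as a transvection, then the image of Galois is $\GSp_{2d}(\F_\ell)$.
Their proof rests on the classification of symplectic groups containing a
transvection, and on Raynaud's description of the action of tame inertia.

We give a short proof that uses neither. A direct argument in linear algebra
takes the place of the first, and the reduction of a single isogeny modulo a
uniformizer takes the place of the second.
\end{abstract}
\maketitle

\section{Introduction}
Fix a principally polarized abelian variety $A/\Q$ of dimension $d \ge 1$ and
a prime $\ell$. Once a primitive $\ell$-th root of unity is chosen, the Weil
pairing $\langle~,~\rangle$ makes $A[\ell]$ a symplectic space of dimension
$2d$ over $\F_\ell$. The group $G_\Q=\Gal(\overline{\Q}/\Q)$ acts on this
space by similitudes, through a homomorphism
\[
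\overline{\rho}_{A,\ell} \; \colon \; G_\Q \rightarrow \GSp(A[\ell])
\cong \GSp_{2d}(\F_\ell)
\]
whose multiplier is the mod $\ell$ cyclotomic character $\chi$. For semistable
elliptic curves and $\ell \ge 7$, Serre \cite[Proposition 21]{Serre} proved
that irreducibility of $\overline{\rho}_{A,\ell}$ forces surjectivity. The
following analogue holds in every dimension. In it, a \emph{transvection} means
a unipotent map whose fixed space is a hyperplane.

\begin{thm}[Anni, Lemos and Siksek, {\cite[Theorem 2]{ALS}}]\label{thm:main}
Suppose that $A$ is semistable and that $\ell \ge \max(5,d+2)$. If
$\overline{\rho}_{A,\ell}$ is irreducible and has a transvection in its image,
then $\overline{\rho}_{A,\ell}(G_\Q)=\GSp_{2d}(\F_\ell)$.
\end{thm}

The proof in \cite{ALS} has two substantial ingredients. The first is the
classification by Arias-de-Reyna, Dieulefait and Wiese \cite{ADW} of symplectic
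groups containing a transvection, which in turn uses theorems of Dickson and
Wagner. It shows that if surjectivity fails then $G_\Q$ permutes the summands
of a non-trivial decomposition of $A[\ell]$. The second is Raynaud's
description of the tame inertia action in terms of fundamental characters, a
consequence of his classification of group schemes of type $(p,\dotsc,p)$
\cite{Raynaud}. Together with a computation of eigenvalues, it shows that the
permutation action is unramified at $\ell$. The other treatments known to us
have ingredients of the same two kinds. Zywina \cite{Zywina}, working
independently in dimension $3$, uses the classification of Zalesski\u{\i} and
Sere\v{z}kin \cite{ZS} and tame inertia weights. Anni and Dokchitser \cite{AD},
who extend the method to certain non-semistable Jacobians, use \cite{ADW},
\cite{Hall} and \cite{Raynaud}.

In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} without either
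ingredient. We keep the outline of \cite{Serre} and \cite{ALS}, which is to
show that a permutation action is unramified and therefore trivial. The two
steps that change are these.
\begin{itemize}
\item Among the centres of the transvections in the image, those that pair to
$1$ with a given centre form an affine subspace. This observation makes the
classification unnecessary (Lemma~\ref{lem:group}).
\item If $W \subseteq A[\ell]$ is defined over a local field of ramification
index less than $\ell-1$, then the integral points of $W$ can be read off from
the isogeny $A \rightarrow A/W$ modulo a uniformizer. Inertia does not change
the reduced isogeny, and so it preserves these points
(Lemma~\ref{lem:inertia}). Fundamental characters, eigenvalues, and the
distinction between tame and wild inertia are not needed.
\end{itemize}
Apart from basic properties of N\'eron models and formal groups, we quote three
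classical facts: transvections generate the symplectic group; $\Q$ has no
non-trivial unramified extension; and Grothendieck's
Theorem~\ref{thm:groth} below. The last of these also underlies the earlier
proof, where part (ii) is what allows Raynaud's results on finite flat group
schemes to be applied when $A$ has bad reduction at $\ell$.

\bigskip

Several parts of the argument are borrowed. The statement of
Lemma~\ref{lem:group} follows from the classifications above, which over prime
fields go back to McLaughlin \cite{McLaughlin}. The first paragraph of its
proof is essentially an argument of Hall \cite[Lemma 3.2]{Hall}, and the set of
centres and its property \eqref{eqn:plane} are used in \cite{ADW}.
Lemma~\ref{lem:formal} is a standard estimate (compare
\cite[Theorem IV.6.1]{Silverman} and \cite[Appendix]{Katz}), which we prove for
completeness. Lemma~\ref{lem:inertia} is close in spirit to Raynaud's
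uniqueness theorem for finite flat models \cite[\S 3.3]{Raynaud}, and Zywina
\cite[Section 5]{Zywina} studies subgroups of inertia of index less than
$\ell-1$ by means of weights. Letting inertia act on the reduction of a N\'eron
model over a ramified extension is an idea of Serre and Tate \cite{ST}. Our
contribution is the pair of direct arguments listed above, which we have not
seen elsewhere.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on $A$ is semistable and $\ell$ is odd. We write $I_p \subset G_\Q$
for an arbitrary inertia subgroup above a prime $p$. Let $K$ be the completion
of the maximal unramified extension of $\Q_\ell$. A suitable embedding
$\overline{\Q} \hookrightarrow \overline{K}$ identifies $I_\ell$ with
$\Gal(\overline{K}/K)$. Let $\ord$ be the valuation on $\overline{K}$ with
$\ord(\ell)=1$, and let $\Obar$ be its valuation ring. Let $\cA/\OO_K$ be the
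identity component of the N\'eron model of $A_K$. The \emph{finite part} of
$A[\ell]$ is the $I_\ell$-stable subspace
\[
A[\ell]^\fin=A[\ell] \cap \cA(\Obar).
\]
It is the whole of $A[\ell]$ if $A$ has good reduction at $\ell$.
Semistability enters only through the following theorem.

\begin{thm}[Grothendieck, {\cite[3.5, 5.6 and 11.6]{SGA7}}]\label{thm:groth}
For semistable $A$,
\begin{enumerate}
\item[(i)] $I_p$ acts unipotently on $A[\ell]$ for every prime $p \ne \ell$;
\item[(ii)] $I_\ell$ acts trivially on $A[\ell]/A[\ell]^\fin$.
\end{enumerate}
\end{thm}
For (ii) see also \cite[Chapter III, Corollary 7.3]{FC}.

\subsection*{Centres of transvections}
Let $V$ be a symplectic $\F_\ell$-space. For $v \in V$ put
$T_v(x)=x+\langle x,v \rangle v$, so that
$T_v^k(x)=x+k\langle x,v \rangle v$ for $k \in \F_\ell$. A transvection in
$\GSp(V)$ has order $\ell$, and therefore lies in $\Sp(V)$. The transvections
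in $\Sp(V)$ are the non-trivial powers of the $T_v$, and they generate $\Sp(V)$
\cite[Chapter III, \S 5]{Artin}.

Let $G \subseteq \GSp(V)$ be an irreducible subgroup containing a transvection,
and put
\[
C=\{ v \in V \; : \; T_v \in G \}.
\]
Then $C \ne \{0\}$. We have $T_{kv}=T_v^{k^2}$, and $T_{gv}=g T_v^{\mu} g^{-1}$
if $g$ has multiplier $\mu$. Hence $C$ is stable under scalars and under $G$,
and by irreducibility it spans $V$. Applying the powers of $T_b$ to $a$ and
rescaling, we find that
\begin{equation}\label{eqn:plane}
a, b \in C, \quad \langle a,b \rangle \ne 0
\qquad \Longrightarrow \qquad
\F_\ell\, a+\F_\ell\, b \subseteq C .
\end{equation}

\begin{lem}\label{lem:group}
The set $C$ contains a non-degenerate subspace $W \ne 0$ whose distinct
$G$-translates are pairwise orthogonal.
\end{lem}
\begin{proof}
Say that a subspace $U$ \emph{splits} $C$ if $C \subseteq U \cup U^\perp$. This
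property holds for $V$, and passes to $G$-translates and to intersections. Let
$W$ be a non-zero subspace of least dimension that splits $C$. As $C$ spans
$V$, we have $V=\Span(C \cap W)+W^\perp$. Comparing dimensions shows that
$C \cap W$ spans $W$ and that $W \cap W^\perp=0$. If $g \in G$ and $gW \ne W$,
then $gW \cap W=0$ by minimality. Hence $g(C \cap W) \subseteq W^\perp$, and so
$gW \subseteq W^\perp$.

It remains to show that every non-zero $w \in W$ belongs to $C$. Choose
$u \in C \cap W$ with $\langle w,u \rangle=1$, and put
\[
D=\{ a \in C \; : \; \langle a,u \rangle=1 \}, \qquad U=\Span(D).
\]
Here $U \ne 0$ because $C$ spans $V$, and $U \subseteq W$ because $W$ splits
$C$. By \eqref{eqn:plane}, $D+\F_\ell\, u=D$. Given $a$, $b \in D$ and
$t \in \F_\ell$, choose $k$ with $\langle a,b+ku \rangle \ne 0$. Then
$(1-t)a+t(b+ku) \in D$ by \eqref{eqn:plane}, and so $(1-t)a+tb \in D$. Thus $D$
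contains the line through any two of its points. As $\ell$ is odd, $D$ is an
affine subspace, and consequently
\begin{equation}\label{eqn:affine}
D=\{ x \in U \; : \; \langle x,u \rangle=1 \}.
\end{equation}

Now let $c \in C \setminus U^\perp$. If $\langle c,u \rangle \ne 0$, then $c$
is a multiple of an element of $D$. If $\langle c,u \rangle=0$, choose
$a \in D$ with $\langle a,c \rangle \ne 0$; then $a+c \in D$ by
\eqref{eqn:plane}. In both cases $c \in U$. Therefore $U$ splits $C$, and $U=W$
by minimality. By \eqref{eqn:affine}, $w \in D \subseteq C$.
\end{proof}

\subsection*{Inertia at $\ell$}
The residue field of $K$ is algebraically closed. So if $L/K$ has degree $e$
and $\pi$ is a uniformizer of $L$, then $\ord(\pi)=1/e$ and
$\OO_L=\OO_K+\pi\OO_L$.

\begin{lem}\label{lem:formal}
Let $L/K$ have degree $e<\ell-1$ and uniformizer $\pi$, and let $\cB/\OO_L$ be
the N\'eron model of an abelian variety over $L$. Then the reduction map
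$\cB(\Obar) \rightarrow \cB(\Obar/\pi\Obar)$ is injective on $\ell$-torsion.
\end{lem}
\begin{proof}
Let $X=(X_1,\dotsc,X_n)$ be coordinates on the formal group of $\cB$, and write
a basis of its invariant differentials as $\omega=M(X)\,dX$ with
$M \in \GL_n(\OO_L[[X]])$. Since $[\ell]^*\omega=\ell\omega$, the Jacobian
matrix of $[\ell](X)=\ell X+\dotsb$ equals $\ell\, M([\ell](X))^{-1}M(X)$. As
this is divisible by $\ell$, so is the coefficient in $[\ell](X)$ of every
monomial of degree less than $\ell$.

A non-zero point in the kernel of reduction is a point $x=(x_1,\dotsc,x_n)$ of
the formal group, over a finite extension of $L$, with
\[
m:=\min_j \ord(x_j) \ge \frac{1}{e} > \frac{1}{\ell-1}.
\]
Choose $i$ with $\ord(x_i)=m$. In the $i$-th coordinate of $[\ell](x)$, the
term $\ell x_i$ has valuation $1+m$, and all other terms have valuation at
least $\min(1+2m,\ell m)>1+m$. Hence $[\ell](x) \ne 0$.
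\end{proof}

\begin{lem}\label{lem:inertia}
Let $W \ne 0$ be a non-degenerate subspace of $A[\ell]$ with fewer than
$\ell-1$ translates under $I_\ell$. Then $W \cap A[\ell]^\fin$ is non-zero and
$I_\ell$-stable.
\end{lem}
\begin{proof}
The stabilizer $H$ of $W$ in $I_\ell$ has index $e<\ell-1$. Since
$\chi(I_\ell)=\F_\ell^\times$, there is $\tau \in H$ with $\chi(\tau) \ne 1$.
As $\tau$ multiplies the pairing on $W$ by $\chi(\tau)$, it moves some
$P \in W$. By Theorem~\ref{thm:groth}(ii), $\tau P-P$ is a non-zero element of
$W \cap A[\ell]^\fin$.

Let $L$ be the fixed field of $H$, so that $[L:K]=e$, and let $\pi$ be a
uniformizer of $L$. The quotient $B=A_L/W$ is an abelian variety over $L$; let
$\cB/\OO_L$ be its N\'eron model. Since $\cA_{\OO_L}$ is smooth over $\OO_L$,
the N\'eron mapping property \cite[\S 1.2]{BLR} extends the isogeny
$A_L \rightarrow B$ to a homomorphism
$\phi \colon \cA_{\OO_L} \rightarrow \cB$.

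Put $R=\Obar/\pi\Obar$. The group $I_\ell$ preserves valuations, so it acts on
$R$. It fixes $\OO_K$, and $\OO_L=\OO_K+\pi\OO_L$, so it acts on $R$ by
\emph{$\OO_L$-algebra} automorphisms. Therefore the whole of $I_\ell$ acts on
the group $\cB(R)$, and both of the homomorphisms
\[
A[\ell]^\fin \xrightarrow{\ \text{reduction}\ } \cA(R)
\xrightarrow{\ \phi\ } \cB(R)
\]
are $I_\ell$-equivariant. The kernel of their composite is thus
$I_\ell$-stable. The composite sends $Q$ to the reduction of the $\ell$-torsion
point $\phi(Q) \in \cB(\Obar)$. By Lemma~\ref{lem:formal} this reduction
vanishes if and only if $\phi(Q)=0$, that is, if and only if $Q \in W$. So the
kernel is $W \cap A[\ell]^\fin$.
\end{proof}

\subsection*{The global argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V=A[\ell]$ and $G=\overline{\rho}_{A,\ell}(G_\Q)$, and let
$W \subseteq C$ be given by Lemma~\ref{lem:group}. The distinct translates of
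$W$ are non-degenerate and pairwise orthogonal, so their sum is direct. Each
has dimension at least $2$, so there are at most $d<\ell-1$ of them.

We claim that every inertia subgroup stabilizes $W$. If $p \ne \ell$, the image
of $I_p$ is an $\ell$-group by Theorem~\ref{thm:groth}(i). The size of the
$I_p$-orbit of $W$ is then a power of $\ell$ smaller than $\ell$, and so equals
$1$. If $\sigma \in I_\ell$, then by Lemma~\ref{lem:inertia}
\[
0 \ne W \cap A[\ell]^\fin \subseteq W \cap \sigma W,
\]
and so $\sigma W=W$. This proves the claim.

The number field fixed by the stabilizer of $W$ in $G_\Q$ is therefore
unramified at every prime, and equals $\Q$ by Minkowski's theorem. Hence $W$ is
$G$-stable, and $W=V$ by irreducibility. It follows that $C=V$, so $G$ contains
every $T_v$ and therefore contains $\Sp(V)$. Finally, the multiplier $\chi$
maps $G_\Q$ onto $\F_\ell^\times$, so $G=\GSp(V)$.
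\end{proof}

\begin{remark}
The only inequality used above is $\ell \ge d+2$. The case $\ell=d+1 \ge 5$
(compare \cite[Section 4]{AD}) needs one more step, to exclude the possibility
that $W$ has exactly $\ell-1$ translates under $I_\ell$. In that event the field
of definition of $W$ over $K$ is tame, hence cyclic, of even degree. So the
stabilizer of $W$ in $I_\ell$ lies in a subgroup $H^\prime$ of index $2$. The
sum of the $H^\prime$-translates of $W$ is non-degenerate and has exactly two
$I_\ell$-translates, which meet in $0$. As $2<\ell-1$, this contradicts
Lemma~\ref{lem:inertia}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD}
S.~Anni and V.~Dokchitser,
\emph{Constructing hyperelliptic curves with surjective Galois
representations}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1477--1500;
arXiv:1701.05915.

\bibitem{ALS}
S.~Anni, P.~Lemos and S.~Siksek,
\emph{Residual representations of semistable principally polarized abelian
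varieties}, Res. Number Theory \textbf{2} (2016); arXiv:1508.00211.

\bibitem{ADW}
S.~Arias-de-Reyna, L.~Dieulefait and G.~Wiese,
\emph{Classification of subgroups of symplectic groups over finite fields
containing a transvection}, Demonstr. Math. \textbf{49} (2016), 129--148;
arXiv:1405.1258.

\bibitem{Artin}
E.~Artin, \emph{Geometric Algebra}, Interscience, 1957.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron Models}, Springer,
1990.

\bibitem{FC}
G.~Faltings and C.-L.~Chai, \emph{Degeneration of Abelian Varieties}, Springer,
1990.

\bibitem{SGA7}
A.~Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, Expos\'e IX in
SGA~7~I, Lecture Notes in Math. \textbf{288}, Springer, 1972, 313--523.

\bibitem{Hall}
C.~Hall, \emph{Big symplectic or orthogonal monodromy modulo $\ell$}, Duke
Math. J. \textbf{141} (2008), 179--203; arXiv:math/0608718.

\bibitem{Katz}
N.~M.~Katz, \emph{Galois properties of torsion points on abelian varieties},
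Invent. Math. \textbf{62} (1981), 481--502.

\bibitem{McLaughlin}
J.~McLaughlin, \emph{Some groups generated by transvections}, Arch. Math.
(Basel) \textbf{18} (1967), 364--368.

\bibitem{Raynaud}
M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dotsc,p)$}, Bull. Soc.
Math. France \textbf{102} (1974), 241--280.

\bibitem{Serre}
J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des
courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{ST}
J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of
Math. (2) \textbf{88} (1968), 492--517.

\bibitem{Silverman}
J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, second edition,
Springer, 2009.

\bibitem{ZS}
A.~E.~Zalesski\u{\i} and V.~N.~Sere\v{z}kin, \emph{Linear groups generated by
transvections}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 26--49.

\bibitem{Zywina}
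D.~Zywina, \emph{An explicit Jacobian of dimension $3$ with maximal Galois
action}, arXiv:1508.07655.

\end{thebibliography}

\end{document}
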